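\documentclass[a4paper,leqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmc}{Theorem C}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{rmk}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\subsec}[1]{\par\medskip\refstepcounter{theorem}%
  \noindent\textbf{\thetheorem. #1.}\ }
\newenvironment{myeq}
  {\stepcounter{theorem}\begin{equation}\tag{\thetheorem}}
  {\end{equation}\ignorespacesafterend}

\title[Decompositions of projective Stiefel manifolds]
{Elementary $p$-local decompositions of projective Stiefel manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

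\begin{document}

\begin{abstract}
We give a short proof of the theorem of Basu, Dasgupta, Gondhali and Sarkar
which decomposes the complex projective Stiefel manifold $PW_{n,k}$, localized
at $p$, into a complex projective space and odd dimensional spheres. The
equivalence comes from letting unitary matrices act on an $S^1$-equivariant
sphere in the Stiefel manifold. The proof needs one Chern number and the five
lemma, and it applies to every $p>n$ with no restriction on $k$. The stable
splitting, the equivariant $p$-regularity of the Stiefel manifold, and the
decompositions of its other quotients follow from the same construction.
\end{abstract}

\maketitle

\section{Introduction}

Let $W_{n,k}$ be the manifold of orthonormal $k$-frames in $\C^n$. Scalar
multiplication makes it a free $S^1$-space, whose orbit space is the projective
Stiefel manifold $PW_{n,k}$. The cohomology calculations of Astey, Gitler,
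Micha and Pastor \cite{AGMP99} show that, at a prime $p>n$, cohomology does not
distinguish $PW_{n,k}$ from $\C P^{n-k}\times\prod_{j=n-k+2}^{n}S^{2j-1}$. This
paper is about realizing that agreement by a map.

Before passing to orbits, the corresponding problem is that of $p$-regularity.
Serre \cite{Ser53} proved that $U(n)$ is $p$-locally a product of spheres if
$p\geq n$, and Yamaguchi \cite{Yam89} studied the question for Stiefel
manifolds. For $PW_{n,k}$, Basu, Dasgupta, Gondhali and Sarkar
\cite[Theorem C]{BDGS22} obtained the product decomposition when
\[
p>n+1 \quad\text{and}\quad k\leq p+n-\sqrt{p^2+n^2-4p+2}.
\]
They construct maps from $PW_{n,k}$ to the factors. This requires a stable
splitting of $PW_{n,k}$, which rests on its $K$-theory, the integrality of the
Chern character, and the $e$-invariant on the image of $J$. The bound on $k$
keeps the obstructions in the stable range. We construct a map in the opposite
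direction, for which none of these tools is needed and the bound on $k$ does
not arise (see Theorem \ref{main}).

\begin{thma}
Let $1\leq k\leq n$, and let $p>n$ be a prime. Then
\[
\Big(PW_{n,k}\Big)_{(p)}\simeq
\Big[\C P^{n-k}\times S^{2n-2k+3}\times\cdots\times S^{2n-1}\Big]_{(p)}.
\]
\end{thma}

The equivalence is given by the formula
\[
([v],y_{n-k+2},\dots,y_n)\longmapsto
\big[g_n(y_n)\cdots g_{n-k+2}(y_{n-k+2})\,s(v)\big].
\]
Here $g_j:S^{2j-1}\to U(j)$ is a map whose last column has degree $\pm(j-1)!$,
and $s:S^{2n-2k+1}\to W_{n,k}$ is any $S^1$-equivariant map. Since matrices
commute with scalars, the formula is well defined, and it may be checked to be
an equivalence on $W_{n,k}$, where one is free to deform $s$
non-equivariantly.

The ingredients have a long history. Multiplying maps from spheres into a Lie
group is Serre's method \cite{Ser53}. The closest result to our Proposition
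\ref{product} is the non-equivariant decomposition of $W_{n,k}$ by Adem, Davis
and \"Unl\"u \cite[Proposition 4.3]{ADU04}, and we use the same induction over
the Stiefel fibrations. The maps $g_j$ are classical \cite{Bot58}, \cite{Tod59}.
The degree $\pm\binom{n}{k-1}$ of $s$ reflects the transgression formula of
\cite{AGMP99}, and Duan and Huang \cite{DH26} determine the analogous degrees
for maps equivariant under finite cyclic groups. What we add is the observation
that Serre's construction becomes equivariant once the bottom sphere is replaced
by $s$, and that this is enough to decompose the quotient.

The stable splitting \cite[Theorem B]{BDGS22} is now a consequence of the
unstable one, and a single suspension suffices (see Theorem \ref{stable}).

\begin{thmb}
If $p>n$, then $\Sigma PW_{n,k}$ is $p$-locally a wedge of spheres.
\end{thmb}

The construction also removes the bound on $k$ from the equivariant statement
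\cite[Theorem 5.4]{BDGS22} (see Theorem \ref{equivariant}).

\begin{thmc}
If $p>n$, then $W_{n,k}$ is joined to $\prod_{j=n-k+1}^nS^{2j-1}$, with its
diagonal circle action, by $S^1$-equivariant maps which are $p$-local
equivalences.
\end{thmc}

Finally, it decomposes the quotients of $W_{n,k}$ by finite cyclic groups and by
weighted circle actions (see Theorem \ref{quotients}). Remark \ref{range}
compares our range of primes with that of \cite[Theorem A]{BDGS22}.

\subsec{Organization}
The maps $g_j$ and $s$ are constructed in \S\ref{spheres}, and \S\ref{products}
combines them to prove Theorem A. The stable and equivariant decompositions and
the other quotients are treated in \S\ref{further}.

\begin{notation}
We fix $1\leq k\leq n$ and a prime $p$, and write
\[
r=n-k+1,\qquad Z=\prod_{j=r+1}^{n}S^{2j-1},\qquad Y_{n,k}=\C P^{r-1}\times Z.
\]
If $k=1$, then $Z$ is a point. We also use the following conventions.
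\begin{itemize}
\item $e_1,\dots,e_j$ is the standard basis of $\C^j$, $S^{2j-1}$ is its unit
sphere, and $U(j-1)\subset U(j)$ is the stabilizer of $e_j$.
\item $W_{n,k;m}$ and $L_m(2r-1)$ are the quotients of $W_{n,k}$ and $S^{2r-1}$
by the group $C_m\subset S^1$ of $m$-th roots of unity.
\item For integers $\ell=(l_1,\dots,l_k)$ with $\gcd$ equal to $1$,
$P_\ell W_{n,k}$ is the quotient of $W_{n,k}$ by the action
$z(v_1,\dots,v_k)=(z^{l_1}v_1,\dots,z^{l_k}v_k)$.
\item A \emph{$p$-equivalence} is a map which induces an isomorphism on
$\pi_*\otimes\Z_{(p)}$.
\end{itemize}
The spaces that we localize are connected and simple. Indeed, they are products
of simply connected spaces, homogeneous spaces of connected Lie groups with
connected isotropy, and quotients of simply connected spaces by finite subgroups
of a freely acting circle. For a map of such spaces, the following are
equivalent: it is a $p$-equivalence; it induces an isomorphism on
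$H_*(-;\Z_{(p)})$; its $p$-localization is a homotopy equivalence
\cite[Chapter II]{HMR75}. In particular, a self-map of a sphere of degree prime
to $p$ is a $p$-equivalence. By the five lemma, a map of fibre bundles which is
a $p$-equivalence on two of the fibre, total space and base is one on the third.
\end{notation}

\section{Maps from spheres}\label{spheres}

This section supplies the two kinds of maps which appear in the formula of the
introduction. Both are defined integrally, and we only need to know their
degrees.

\subsec{Spheres in the unitary group}
The existence of the maps $g_j$ below follows from Bott's calculation
$\pi_{2j-2}U(j-1)\cong\Z/(j-1)!$ \cite{Bot58}. For completeness we include the
classical direct construction by reflections (compare \cite{Tod59},
\cite{Jam76}). It uses the standard splitting
\begin{myeq}\label{suspension}
\Sigma(A\times S^d)\simeq\Sigma A\vee S^{d+1}\vee\Sigma^{d+1}A.
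\end{myeq}

\begin{lemma}\label{unitary}
For $j\geq2$, there is a map $h_j:S^{2j-1}\to\Sigma\C P^{j-1}$ of degree
$\pm(j-1)!$ on $H_{2j-1}$, and a map $g_j:S^{2j-1}\to U(j)$ such that the
self-map $y\mapsto g_j(y)e_j$ of $S^{2j-1}$ has degree $\pm(j-1)!$.
\end{lemma}

\begin{proof}
Multiplication of binary linear forms is a holomorphic map
$(\C P^1)^{j-1}\to\C P^{j-1}$, of degree $(j-1)!$ since the factors may be
permuted. By \eqref{suspension}, $\Sigma((\C P^1)^{j-1})$ is a wedge of spheres.
Let $h_j$ be the restriction of the suspended multiplication to the top sphere.

For $\lambda\in S^1$ and a line $L\subset\C^j$, let $R(\lambda,L)\in U(j)$ act by
$\lambda$ on $L$ and by $1$ on $L^\perp$. Then
$\rho(\lambda,L)=R(\lambda,L)R(\lambda,\C e_1)^{-1}$ defines a map
$\rho:\Sigma\C P^{j-1}\to U(j)$ with $\rho(\lambda,L)e_j=R(\lambda,L)e_j$. This
vector equals $e_j$ exactly on $\Sigma\C P^{j-2}$. It takes any other value
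$w\in S^{2j-1}$ exactly once: $L$ must be the line through $w-e_j$, and then the
projections of $e_j$ and $w$ to $L$ are distinct and of equal length, which
determines $\lambda$. So the last column of $\rho$ induces a homeomorphism
$\Sigma\C P^{j-1}/\Sigma\C P^{j-2}\cong S^{2j-1}$, and we take $g_j=\rho h_j$.
\end{proof}

\subsec{An equivariant sphere in the Stiefel manifold}\label{obstruction}
For $r\leq j\leq n$ put $V_j=W_{j,j-r+1}$, so that $V_r=S^{2r-1}$ and
$V_n=W_{n,k}$. For $j>r$, taking the last vector of a frame gives a fibre bundle
\[
V_{j-1}\longrightarrow V_j\longrightarrow S^{2j-1},
\]
where the fibre over $e_j$ is included by $w\mapsto(w,e_j)$. The exact sequences
of these bundles show that $W_{n,k}$ is $(2r-2)$-connected, and that
$\pi_{2r-1}W_{n,k}\cong\Z$ is generated by
\[
\iota:S^{2r-1}\to W_{n,k},\qquad \iota(v)=(v,e_{r+1},\dots,e_n).
\]
The \emph{degree} of a map $S^{2r-1}\to W_{n,k}$ is its class in this group.

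We recall the definition of Chern classes as obstructions
(\cite[\S41]{Ste51}; see also \cite[Problem 14-C]{MS74}). If $\xi$ is a
Hermitian bundle of rank $n$ over a CW complex, its bundle of orthonormal
$k$-frames has a section over the $(2r-1)$-skeleton, and the obstruction class
for extending such a section to the $2r$-skeleton is $\pm c_r(\xi)$.

\begin{lemma}\label{sphere}
There is an $S^1$-equivariant map $s:S^{2r-1}\to W_{n,k}$, and every such map
has degree $\pm\binom{n}{r}$.
\end{lemma}

\begin{proof}
Let $H=(S^{2r+1}\times\C)/S^1$ be the Hopf line bundle over $\C P^r$, and let
$x=c_1(H)$. The bundle of $k$-frames of $nH$ is $(S^{2r+1}\times W_{n,k})/S^1$.
Its sections over the $(2r-1)$-skeleton $\C P^{r-1}$ are the maps
$[v]\mapsto[v,s(v)]$ with $s$ equivariant. In particular $s$ exists.

The characteristic map $D^{2r}\to\C P^r$ of the top cell lifts to $S^{2r+1}$ as
$v\mapsto(v,\sqrt{1-|v|^2})$. This lift trivializes the bundle over $D^{2r}$,
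and in this trivialization the section on the boundary is $s$. Hence the value
of the obstruction on the top cell is the degree of $s$. The lemma follows from
$c_r(nH)=\binom nr x^r$.
\end{proof}

\section{Product decompositions of projective Stiefel manifolds}\label{products}

We now let the matrices of Lemma \ref{unitary} act on frames. For any map
$s:S^{2r-1}\to W_{n,k}$, define
\[
F_s:S^{2r-1}\times Z\to W_{n,k},\qquad
F_s(v,y_{r+1},\dots,y_n)=g_n(y_n)\cdots g_{r+1}(y_{r+1})\,s(v).
\]

\begin{prop}\label{product}
If $p\geq n$ and the degree of $s$ is prime to $p$, then $F_s$ is a
$p$-equivalence.
\end{prop}

\begin{proof}
We have $s\simeq\iota\delta$ for a self-map $\delta$ of $S^{2r-1}$ of degree
prime to $p$. Then $F_s\simeq F_\iota\circ(\delta\times1)$, so it is enough to
treat $s=\iota$. For $r<j\leq n$, set $\mu_j(w,y)=g_j(y)(w,e_j)$. This is a map
of fibre bundles
\[
\xymatrix@C=5pc{
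V_{j-1}\times S^{2j-1}\ar[r]^-{\mu_j}\ar[d] & V_j\ar[d]\\
S^{2j-1}\ar[r]^-{y\,\mapsto\,g_j(y)e_j} & S^{2j-1}}
\]
which is a homeomorphism on each fibre. On the base it has degree $\pm(j-1)!$,
which is prime to $p$ as $j\leq p$. Therefore $\mu_j$ is a $p$-equivalence.
Since $U(j)$ fixes $e_{j+1},\dots,e_n$, the map $F_\iota$ is the composite
\[
V_r\times\prod_{j=r+1}^nS^{2j-1}\xrightarrow{\mu_{r+1}\times1}
V_{r+1}\times\prod_{j=r+2}^nS^{2j-1}\longrightarrow\cdots
\xrightarrow{\ \mu_n\ }V_n,
\]
and so it is a $p$-equivalence too.
\end{proof}

\begin{theorem}\label{main}
Let $p>n$, and let $s$ be as in Lemma \ref{sphere}. Then $F_s$ is an
$S^1$-equivariant $p$-equivalence, where $S^1$ acts trivially on $Z$. It induces
a $p$-equivalence
\[
\C P^{n-k}\times S^{2n-2k+3}\times\cdots\times S^{2n-1}\longrightarrow PW_{n,k}.
\]
\end{theorem}

\begin{proof}
As $p>n$, the degree $\pm\binom nr$ of $s$ is prime to $p$, so $F_s$ is a
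$p$-equivalence by Proposition \ref{product}. It is equivariant because $s$ is,
and because matrices commute with scalars. Thus $F_s$ is a map of principal
circle bundles over a map $Y_{n,k}\to PW_{n,k}$, and the latter is a
$p$-equivalence by the five lemma.
\end{proof}

This completes the proof of Theorem A. Note that one and the same map serves for
all primes $p>n$.

\section{Further decompositions}\label{further}

The remaining results of the introduction are read off from the maps already
constructed. Only the weighted actions call for a new degree calculation.

\subsec{Stable decompositions}
After one suspension, the maps $h_j$ split the projective space in $Y_{n,k}$.

\begin{theorem}\label{stable}
If $p>n$, then $\Sigma PW_{n,k}$ is $p$-locally a wedge of spheres. In
particular, so is the suspension spectrum of $PW_{n,k}$.
\end{theorem}

\begin{proof}
The maps $h_2,\dots,h_r$ of Lemma \ref{unitary} give a map
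$\bigvee_{j=2}^rS^{2j-1}\to\Sigma\C P^{r-1}$. It is an isomorphism on
$\Z_{(p)}$-homology, since $p\nmid(r-1)!$. Applying \eqref{suspension} once for
each factor of $Z$, we see that $\Sigma Y_{n,k}$ is $p$-locally a wedge of
spheres. Now use Theorem \ref{main}.
\end{proof}

\subsec{Equivariant decompositions of $W_{n,k}$}
In Theorem \ref{main} the circle acts only on the first sphere, while in
\cite[Theorem 5.4]{BDGS22} it acts on all of them. The maps $g_j$ compare the
two actions.

\begin{theorem}\label{equivariant}
If $p>n$, there are $S^1$-equivariant $p$-equivalences
\[
W_{n,k}\xleftarrow{\ F_s\ }S^{2r-1}\times Z\xrightarrow{\ G\ }
\prod_{j=r}^nS^{2j-1},
\]
where $S^1$ acts trivially on $Z$, and by scalars on every factor of the product
on the right.
\end{theorem}

\begin{proof}
The map $F_s$ is that of Theorem \ref{main}. Viewing $v\in\C^r$ as a vector of
$\C^j$ for $j>r$, define
\[
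G(v,y_{r+1},\dots,y_n)=\big(v,\,g_{r+1}(y_{r+1})v,\,\dots,\,g_n(y_n)v\big).
\]
This is equivariant. For $j>r$, the inclusion $S^{2r-1}\subset S^{2j-1}$ is
homotopic to the constant map at $e_j$. So $G$ is homotopic to the product of
the identity with the $p$-equivalences $y\mapsto g_j(y)e_j$.
\end{proof}

\subsec{Cyclic and weighted quotients}
For $\ell=(l_1,\dots,l_k)$, write
\[
\sigma(\ell)=\sum_{i_1+\cdots+i_k=r}l_1^{i_1}\cdots l_k^{i_k},
\]
the sum being over non-negative integers. Note that $\sigma(1,\dots,1)=\binom nr$.

\begin{theorem}\label{quotients}
If $p>n$, then for every $m\geq1$,
\[
\Big(W_{n,k;m}\Big)_{(p)}\simeq
\Big[L_m(2n-2k+1)\times S^{2n-2k+3}\times\cdots\times S^{2n-1}\Big]_{(p)}.
\]
If $p\geq n$ and $p\nmid\sigma(\ell)$, then
\[
\Big(P_\ell W_{n,k}\Big)_{(p)}\simeq
\Big[\C P^{n-k}\times S^{2n-2k+3}\times\cdots\times S^{2n-1}\Big]_{(p)}.
\]
\end{theorem}

\begin{proof}
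On $C_m$-orbits, the map $F_s$ of Theorem \ref{main} gives a map
$L_m(2r-1)\times Z\to W_{n,k;m}$ of principal $S^1/C_m$-bundles over the
$p$-equivalence $Y_{n,k}\to PW_{n,k}$. This proves the first statement.

The weighted action also commutes with $U(n)$. So for the second statement, the
proof of Theorem \ref{main} applies once we have a map $s:S^{2r-1}\to W_{n,k}$ of
degree $\pm\sigma(\ell)$ which is equivariant for this action. Form
$E=(S^{2r+1}\times W_{n,k})/S^1$ with the weighted action on $W_{n,k}$. As in
Lemma \ref{sphere}, a section of $E$ over $\C P^{r-1}$ exists by connectivity and
is an equivariant map $s$, whose degree is the obstruction to extending the
section over $\C P^r$.

Now $E$ is the bundle of isometric embeddings of $\xi=\bigoplus_iH^{-l_i}$ in the
trivial bundle $\C^n$. Choose $\eta$ with $\xi\oplus\eta\cong\C^N$. Adding the
identity of $\eta$ maps $E$ to the bundle of $N$-frames of $\C^n\oplus\eta$. On
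fibres this is the standard inclusion $W_{n,k}\to W_{n+N-k,N}$, an isomorphism on
$\pi_{2r-1}$. By \S\ref{obstruction}, the obstruction is therefore
$\pm c_r(\eta)$. Since $c(\eta)=\prod_i(1-l_ix)^{-1}$, it equals
$\pm\sigma(\ell)x^r$.
\end{proof}

\begin{rmk}\label{range}
The condition $p\nmid\sigma(\ell)$ is necessary. In the Serre spectral sequence of
$W_{n,k}\to P_\ell W_{n,k}\to\C P^\infty$, the generator of $H^{2r-1}(W_{n,k};\Z)$
transgresses to $\pm\sigma(\ell)x^r$ \cite[Proposition 2.2]{BS17}. Hence
$H^{2r}(P_\ell W_{n,k};\Z)\cong\Z/\sigma(\ell)$, whereas $H^{2r}(Y_{n,k};\Z)=0$.
In particular, Theorem A fails for $p=n$ and every $2\leq k\leq n$, because $p$
then divides $\binom nr$.

The decomposition of $PW_{n,k}$ is also stated in \cite[Theorem A]{BDGS22}, under
the hypothesis $p>n(k-1)-\frac12(k-1)^2$. For $k=1$ there is nothing to prove, as
$PW_{n,1}=\C P^{n-1}$. For $3\leq k\leq n$ the hypothesis implies $p>n$. For $k=2$
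it reads $p\geq n$, and the endpoint $p=n$ has to be excluded by the previous
paragraph. Thus Theorem \ref{main} recovers that statement in every case with
$k\geq2$ in which it holds.
\end{rmk}

\begin{thebibliography}{AGMP99}

\bibitem[ADU04]{ADU04}
A.~Adem, J.~F. Davis and \"O.~\"Unl\"u, \emph{Fixity and free group actions on
products of spheres}, Comment. Math. Helv. \textbf{79} (2004), 758--778.
Numbering as in arXiv:math/0304078.

\bibitem[AGMP99]{AGMP99}
L.~Astey, S.~Gitler, E.~Micha and G.~Pastor, \emph{Cohomology of complex
projective Stiefel manifolds}, Canad. J. Math. \textbf{51} (1999), 897--914.

\bibitem[BDGS22]{BDGS22}
S.~Basu, D.~Dasgupta, S.~Gondhali and S.~Sarkar, \emph{$p$-local decompositions
of projective Stiefel manifolds}, arXiv preprint, August 2022.

\bibitem[BS17]{BS17}
S.~Basu and B.~Subhash, \emph{Topology of certain quotient spaces of Stiefel
manifolds}, Canad. Math. Bull. \textbf{60} (2017), 235--245.
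Numbering as in arXiv:1510.02207.

\bibitem[Bot58]{Bot58}
R.~Bott, \emph{The space of loops on a Lie group}, Michigan Math. J. \textbf{5}
(1958), 35--61.

\bibitem[DH26]{DH26}
H.~Duan and R.~Huang, \emph{On the degrees of equivariant maps from spheres to
complex Stiefel manifolds}, arXiv:2608.17752 (2026).

\bibitem[HMR75]{HMR75}
P.~Hilton, G.~Mislin and J.~Roitberg, \emph{Localization of nilpotent groups and
spaces}, North-Holland Math. Studies 15, North-Holland, 1975.

\bibitem[Jam76]{Jam76}
I.~M. James, \emph{The topology of Stiefel manifolds}, London Math. Soc. Lecture
Note Series 24, Cambridge University Press, 1976.

\bibitem[MS74]{MS74}
J.~W. Milnor and J.~D. Stasheff, \emph{Characteristic classes}, Ann. of Math.
Studies 76, Princeton University Press, 1974.

\bibitem[Ser53]{Ser53}
J.-P. Serre, \emph{Groupes d'homotopie et classes de groupes ab\'eliens}, Ann. of
Math. (2) \textbf{58} (1953), 258--294.

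\bibitem[Ste51]{Ste51}
N.~Steenrod, \emph{The topology of fibre bundles}, Princeton University Press,
1951.

\bibitem[Tod59]{Tod59}
H.~Toda, \emph{A topological proof of theorems of Bott and Borel--Hirzebruch for
homotopy groups of unitary groups}, Mem. Coll. Sci. Univ. Kyoto Ser. A Math.
\textbf{32} (1959), 103--119.

\bibitem[Yam89]{Yam89}
A.~Yamaguchi, \emph{On the $p$-regularity of Stiefel manifolds}, Publ. Res. Inst.
Math. Sci. \textbf{25} (1989), 355--380.

\end{thebibliography}

\end{document}
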